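\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dm}{\de\m}
\newcommand{\mKN}{\m_{K,N}}
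\newcommand{\dmKN}{\de\m_{K,N}}
\newcommand{\Xdm}{(\X,\dist,\m)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{W^{1,2}}

\title{The Talenti-type comparison theorem for $\RCD(K,N)$ spaces\\ without the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pointwise and $L^q$-gradient comparison theorem of Mondino and Vedovato for elliptic Dirichlet problems on $\RCD(K,N)$ spaces, with $K>0$ and $N\in(1,\infty)$. The argument needs no coarea formula, no P\'olya-Szeg\H{o} inequality and no derivative of the distribution function. Both comparisons come from one estimate, valid at every point of the model space, in which the L\'evy-Gromov inequality is applied to a single set. Rigidity and stability of the ambient space follow from the same estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

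Symmetrization bounds the solution of an elliptic problem by the solution of an ordinary differential equation. For a bounded open set $\Omega\subset\R^n$, let $\Omega^\star$ be the centered ball of equal volume, and for a function $g$ on $\Omega$ let $g^\star$ be the radially non-increasing function on $\Omega^\star$ distributed like $|g|$. A datum $f\in L^2(\Omega)$ then produces two functions on $\Omega^\star$:
\begin{enumerate}[(a)]
\item the symmetrization $u^\star$ of the solution $u\in\W_0(\Omega)$ of $-\Delta u=f$;
\item the solution $w\in\W_0(\Omega^\star)$ of $-\Delta w=f^\star$.
\end{enumerate}
Talenti's theorem \cite{Tal76} states that $u^\star\le w$, and that $\|\nabla u\|_{L^q}\le\|\nabla w\|_{L^q}$ for $q\le2$. Mondino and Vedovato \cite[Theorem 3.10]{MV21} proved both inequalities for strongly local, uniformly elliptic forms on $\RCD(K,N)$ spaces with $K>0$, a weighted interval taking the place of $\Omega^\star$. Their geometric input is the L\'evy-Gromov inequality of Cavalletti and Mondino \cite{CM17,CM18}.

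We know of two routes from an isoperimetric inequality to such a theorem. Talenti's route, followed in \cite{Kes06,MV21}, differentiates in the level $t$ the measure $\mu(t)$ of $\{|u|>t\}$ and several integrals over this set. The coarea formula turns one of the derivatives into a perimeter. This gives a differential inequality for almost every $t$, which is integrated by a change of variables along the possibly discontinuous function $\mu$ and then inverted. The gradient estimate requires a second differential inequality. Related results in curved spaces \cite{CLM18,CL21,Wu24,GP26} use variants of this scheme. The other route, due to P.-L.~Lions \cite{Lio81}, starts from the P\'olya-Szeg\H{o} inequality. On $\RCD$ spaces, however, that inequality is itself derived from the coarea formula and the L\'evy-Gromov inequality \cite{MS20,NV24}.

\medskip

The purpose of this note is to prove the theorem of Mondino and Vedovato, in full, by a shorter route (Theorem~\ref{thm:main}). We fix a \emph{radius} $x$ in the model space and truncate $|u|$ between the values of $u^\star$ at $x$ and at a nearby point $y$. If the two values agree, there is nothing to estimate. Otherwise, as $y\to x$, the normalized truncations converge to the indicator function of a set with exactly the volume of the model ball of radius $x$. The \emph{definition} of perimeter then bounds their gradients from below, and the equation bounds them from above. The result is that
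\[
\text{the slope of $u^\star$ at $x$ is at most $|w'(x)|$, for \emph{every} $x$,}
\]
together with a matching bound for the gradient of $u$. Since there are no exceptional points, the mean value inequality finishes the proof. The plateaus of $u$, which make $\mu$ jump, fall under the case in which there is nothing to estimate.

Thus the coarea formula, the theory of BV functions behind it, the differentiation in the level, the change of variables and the inversion are all removed. We quote the same L\'evy-Gromov inequality as \cite{MV21} and the basic calculus of Sobolev functions. Everything else needed for Theorem~\ref{thm:main} is proved below. With the diameter-dependent form of the L\'evy-Gromov inequality and the maximal diameter theorem, we also obtain in Theorem~\ref{thm:rig}:
\begin{itemize}
\item \emph{rigidity} of the ambient space, without the P\'olya-Szeg\H{o} inequality;
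\item \emph{stability}, for arbitrary open sets, forms and $L^2$ data, without passing to the limit in the equation along a sequence of spaces.
\end{itemize}

Several ingredients are classical. Testing with truncations and applying H\"older's inequality between two levels goes back to De Giorgi and Stampacchia, and in this context to Maz'ya \cite{Maz69} and Talenti \cite{Tal76}. Truncation at values of the rearrangement is used, together with coarea formulas or inequalities, by Talenti \cite{Tal94} and by Mart\'in and Milman \cite{MM10}. The convergence of normalized truncations to an indicator function is a step in the usual proof of the Fleming-Rishel formula \cite{FR60}. What we have not found in the literature is that this step alone, performed at each radius, suffices for both comparisons.

\section{Preliminaries}

Throughout, $K>0$, $N\in(1,\infty)$, and $\Xdm$ is an $\RCD(K,N)$ space whose measure is a probability with full support (see \cite{Amb18} for the definition). In particular $\X$ is compact. We fix an open set $\Omega\subset\X$ with $\m(\Omega)=v\in(0,1)$, a function $f\in L^2(\Omega,\m)$ and a constant $\alpha>0$. Functions on $\Omega$ are extended by zero to $\X$.

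\subsection{Perimeters and Sobolev spaces}

The \emph{slope} of a function $g$ on a metric space, and the \emph{perimeter} of a Borel set $E$, are
\begin{align*}
\lip g(x)&\doteq\limsup_{y\to x}\frac{|g(y)-g(x)|}{\dist(x,y)},\\
\Per(E)&\doteq\inf\Big\{\liminf_{n\to\infty}\int\lip g_n\dm \;\Big|\; g_n\in\Lip(\X),\ g_n\to\chi_E\text{ in }L^1\Big\}.
\end{align*}
We write $\W(\X)$ for the Sobolev space, $|\nabla g|$ for the minimal weak upper gradient, and $\W_0(\Omega)$ for the closure in $\W(\X)$ of the Lipschitz functions with compact support in $\Omega$. We use two standard facts about $g\in\W(\X)$; see \cite[Section 4]{AGS14}.
\begin{enumerate}
\item[(S1)] There are Lipschitz functions $g_n$ with $g_n\to g$ and $\lip g_n\to|\nabla g|$ in $L^2$.
\item[(S2)] $|\nabla g|=0$ a.e.\ on each level set of $g$. If $T:\R\to\R$ is Lipschitz and piecewise affine, then $T(g)\in\W(\X)$ and $|\nabla T(g)|=|T'(g)|\,|\nabla g|$ a.e.
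\end{enumerate}
If moreover $T(0)=0$ and $g\in\W_0(\Omega)$, then $T(g)\in\W_0(\Omega)$: apply $T$ to an approximating sequence and take a weak limit. Finally, (S1) and a diagonal argument show that Sobolev functions are admissible in the definition of perimeter:
\begin{equation}\label{eq:per}
g_n\in\W(\X),\quad g_n\to\chi_E\text{ in }L^1
\qquad\Longrightarrow\qquad
\Per(E)\le\liminf_{n\to\infty}\int|\nabla g_n|\dm .
\end{equation}

\subsection{1-dimensional model spaces}

Let $D\doteq\pi\sqrt{(N-1)/K}$. The \emph{model space} is $[0,D]$ with the probability measure $\mKN\doteq h(x)\de x$, where
\[
h(x)\doteq\frac{1}{c_{K,N}}\sin^{N-1}\Big(\frac{\pi x}{D}\Big)
\]
and $c_{K,N}$ normalizes the mass. We put $H(x)\doteq\mKN([0,x])$ and $r_v\doteq H^{-1}(v)\in(0,D)$. Let $\mathcal I_{K,N}(s)$ be the infimum of the perimeters, in the model space, of the sets of measure $s$.

\begin{proposition}[L\'evy-Gromov inequality, {\cite{CM17}, \cite[Theorem 1.1]{CM18}}]\label{prop:LG}
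Every Borel set $E\subset\X$ satisfies $\Per(E)\ge\mathcal I_{K,N}(\m(E))$.
\end{proposition}

Since $h$ is log-concave and symmetric, $\mathcal I_{K,N}=h\circ H^{-1}$ by Bobkov's theorem on half-lines \cite{Bob96}. The form in which we use Proposition~\ref{prop:LG} is therefore
\begin{equation}\label{eq:LG}
\m(E)=H(x)\qquad\Longrightarrow\qquad\Per(E)\ge h(x).
\end{equation}

\begin{remark}
Only the bound $\mathcal I_{K,N}\ge I\doteq h\circ H^{-1}$ is needed, and it can be checked directly. The function $I$ is concave, since $I'\circ H=h'/h$ decreases. Also $I(0)=0$ and $I(1-s)=I(s)$. Hence $I$ is subadditive (the criterion of Bobkov and Houdr\'e \cite{BH97}), and $I(s)=I(1-s)\le I(t)+I(s+t)$ whenever $s+t\le1$. Given a Borel set $A\subset[0,D]$, put
\[
Z(y)\doteq I\big(\mKN([0,y]\cap A)\big)-I\big(\mKN([0,y]\setminus A)\big).
\]
Then $Z(0)=Z(D)=0$ and $|Z|\le I\circ H=h$. Both terms are absolutely continuous; the first has derivative zero a.e.\ outside $A$, and the second a.e.\ in $A$. If Lipschitz functions $g_n$, which we may truncate to $[0,1]$, converge to $\chi_A$ in $L^1(\mKN)$, then
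\[
I(\mKN(A))=\int_AZ'\de y=\lim_n\int g_nZ'\de y=-\lim_n\int g_n'Z\de y\le\liminf_n\int|g_n'|\dmKN .
\]
\end{remark}

We also recall the mean value inequality.

\begin{lemma}\label{lem:mvi}
Let $\Phi,\rho:(0,D)\to\R$, with $\rho$ continuous and $\lip\Phi\le\rho$ at every point. Then $|\Phi(b)-\Phi(a)|\le\int_a^b\rho\de y$ for $0<a<b<D$.
\end{lemma}

\begin{proof}
Having finite slope, $\Phi$ is continuous. So for $\varepsilon>0$ there is a largest $c\in[a,b]$ with $|\Phi(c)-\Phi(a)|\le\int_a^c(\rho+\varepsilon)\de y$. If $c<b$, the bound $\lip\Phi(c)\le\rho(c)$ would allow us to increase $c$. Hence $c=b$, and we let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Rearrangements and symmetrizations}

\begin{definition}[$(K,N)$-Schwarz symmetrization]
For a measurable $g:\Omega\to\R$, let $\mu_g(t)\doteq\m(\{|g|>t\})$ and
\[
g^\star(x)\doteq\inf\{t\ge0\mid\mu_g(t)<H(x)\}\quad\text{for }x\in(0,D],\qquad g^\star(0)\doteq\operatorname{ess\,sup}|g| .
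\]
\end{definition}

On $[0,r_v]$ this is the symmetrization of \cite{MV21}. The function $g^\star$ is non-increasing, finite on $(0,D]$ and zero on $(r_v,D]$, and $g^\star(x)\to g^\star(0)$ as $x\downarrow0$. For $x>0$ we have $\mu_g(t)<H(x)$ if $t>g^\star(x)$, and $\mu_g(t)\ge H(x)$ if $t<g^\star(x)$. Letting $t\to g^\star(x)$ from either side gives, with all sets taken in $\X$,
\begin{equation}\label{eq:quantile}
\m(\{|g|>g^\star(x)\})\le H(x)\le\m(\{|g|\ge g^\star(x)\}).
\end{equation}

For $t\ge0$, the set $\{f^\star>t\}$ is an initial interval of $\mKN$-measure $\mu_f(t)$. The layer-cake formula thus gives the Hardy-Littlewood bound: if $\m(B)\le H(x)$, then
\begin{equation}\label{eq:HL}
\int_B|f|\dm\le\int_0^\infty\min\{H(x),\mu_f(t)\}\de t=\int_0^xf^\star\dmKN\doteq F(x).
\end{equation}

\subsection{Poisson problem on the model space}

\begin{definition}\label{def:model}
A \emph{weak solution} of $-\alpha\Delta_{K,N}w=f^\star$ in $[0,r_v)$, $w(r_v)=0$, is a function $w$ in the closure of $C_c^\infty([0,r_v))$ for the norm $\|w\|_{L^2(\mKN)}+\|w'\|_{L^2(\mKN)}$, such that
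\[
\alpha\int_0^{r_v}w'\phi'\dmKN=\int_0^{r_v}f^\star\phi\dmKN\qquad\text{for all }\phi\in C_c^\infty([0,r_v)).
\]
\end{definition}

Choosing $\phi(x)=\int_x^{r_v}\psi\de y$ with $\psi\in C_c^\infty((0,r_v))$ and using Fubini's theorem, we find $-\alpha hw'=F$ a.e. Hence
\begin{equation}\label{eq:w}
w(x)=\int_x^{r_v}\omega\de y,\qquad\text{where }\ \omega\doteq\frac{F}{\alpha h}\ \text{ is non-negative and continuous on $(0,D)$}.
\end{equation}
As in \cite{MV21}, pointwise values of $w$ refer to this representative; $w(0)$ may be infinite.

\section{The Talenti-type comparison theorem for \texorpdfstring{$\RCD(K,N)$}{RCD(K,N)} spaces}

\begin{assumption}\label{ass:E}
$\E$ is a non-negative definite real bilinear form on $\W(\X)$ with the following properties.
\begin{enumerate}[(a)]
\item Strong locality: $\E(g,k)=0$ if $g\,(k+c)=0$ a.e.\ for some $c\in\R$.
\item Ellipticity: $\E(g,g)\ge\alpha\int|\nabla g|^2\dm$ for all $g\in\W_0(\Omega)$.
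\end{enumerate}
\end{assumption}

The forms in \cite[Assumption 3.1]{MV21} are finite on $\W(\X)$, by the upper bound imposed there, and their restrictions satisfy Assumption~\ref{ass:E}. We need neither continuity nor symmetry of $\E$.

\begin{definition}[Dirichlet problem]
A \emph{weak solution} of $-\mathcal L_\E u=f$ is a function $u\in\W_0(\Omega)$ with $\E(u,k)=\int_\Omega fk\dm$ for all $k\in\W_0(\Omega)$.
\end{definition}

From now on $u$ is such a solution. The equation is used only through the usual energy estimate between two levels.

\begin{lemma}\label{lem:energy}
For $0\le s<t<\infty$,
\[
\alpha\int_{\{s<|u|<t\}}|\nabla u|^2\dm\le(t-s)\int_{\{|u|>s\}}|f|\dm .
\]
\end{lemma}

\begin{proof}
Let $k\doteq\min\{(u-s)^+,t-s\}\in\W_0(\Omega)$, so that
\[
u=k+(u-t)^+-(s-u)^++s .
\]
By locality, $\E((u-t)^+,k)=\E((s-u)^+,k)=0$ and $\E(\cdot,1)=0$. Also $\E(1,k)=0$, because $0\le\E(k+\lambda,k+\lambda)=\E(k,k)+\lambda\E(1,k)$ for all $\lambda\in\R$. Therefore
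\[
\alpha\int_{\{s<u<t\}}|\nabla u|^2\dm\le\E(k,k)=\E(u,k)=\int fk\dm\le(t-s)\int_{\{u>s\}}|f|\dm .
\]
Add the same inequality for $-u$, which solves the problem with datum $-f$.
\end{proof}

The next proposition is the main step.

\begin{proposition}[Slope estimate]\label{prop:slope}
Let $0<q\le2$ and $G(x)\doteq\int_{\{|u|>u^\star(x)\}}|\nabla u|^q\dm$. At every $x\in(0,D)$,
\[
\lip u^\star(x)\le\omega(x)\qquad\text{and}\qquad\lip G(x)\le\omega(x)^q\,h(x).
\]
\end{proposition}

\begin{proof}
If $u^\star(y)=u^\star(x)$, then also $G(y)=G(x)$. It is thus enough to bound the difference quotients along a sequence $y\to x$ which stays on one side of $x$ and has $u^\star(y)\ne u^\star(x)$. All limits below are taken along this sequence. Write $\{x,y\}=\{a,b\}$ with $a<b$, and set
\begin{gather*}
\delta\doteq u^\star(a)-u^\star(b)>0,\qquad V\doteq H(b)-H(a),\\
A\doteq\{|u|\ge u^\star(a)\}\ \subset\ B\doteq\{|u|>u^\star(b)\},\\
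P\doteq\frac1\delta\int_{B\setminus A}|\nabla u|\dm,\qquad
Q\doteq\Big(\frac1V\int_{B\setminus A}|\nabla u|^2\dm\Big)^{1/2}.
\end{gather*}

\textsc{Step 1: lower bound on $P$.} By \eqref{eq:quantile},
\[
H(a)\le\m(A)\le\m(B)\le H(b),\qquad\text{so that}\quad\m(B\setminus A)\le V\to0 .
\]
Let $E\doteq A$ if $a=x$, and $E\doteq B$ if $b=x$. This set does not depend on $y$, so the last display forces $\m(E)=H(x)$. The function $\varphi\doteq\min\{(|u|-u^\star(b))^+/\delta,\,1\}$ satisfies $\chi_A\le\varphi\le\chi_B$, hence $\varphi\to\chi_E$ in $L^1$. By (S2), $\int|\nabla\varphi|\dm=P$. So \eqref{eq:per} and \eqref{eq:LG} give
\begin{equation}\label{eq:P}
\liminf P\ge\Per(E)\ge h(x)>0 .
\end{equation}
In particular, $P$ and $Q$ are eventually positive.

\textsc{Step 2: upper bound on $Q$.} As $|\nabla u|=0$ a.e.\ on $\{|u|=u^\star(a)\}$, we have $G(b)-G(a)=\int_{B\setminus A}|\nabla u|^q\dm$. Since $\m(B\setminus A)\le V$, H\"older's inequality gives
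\begin{equation}\label{eq:holder}
\delta\le\frac{VQ}{P}\qquad\text{and}\qquad G(b)-G(a)\le VQ^q .
\end{equation}
By Lemma~\ref{lem:energy}, \eqref{eq:HL} and the first of these inequalities,
\[
\alpha VQ^2\le\delta\int_B|f|\dm\le\frac{VQ}{P}\,F(b),\qquad\text{that is,}\qquad Q\le\frac{F(b)}{\alpha P}.
\]
Thus $\limsup Q\le\omega(x)$, by \eqref{eq:P}. Now divide \eqref{eq:holder} by $b-a$. Since $V/(b-a)\to h(x)$, using \eqref{eq:P} once more we obtain
\[
\limsup\frac{u^\star(a)-u^\star(b)}{b-a}\le\omega(x),\qquad
\limsup\frac{G(b)-G(a)}{b-a}\le\omega(x)^q\,h(x).\qedhere
\]
\end{proof}

\begin{theorem}[Talenti-type comparison, {\cite[Theorem 3.10]{MV21}}]\label{thm:main}
Let $\Xdm$ be an $\RCD(K,N)$ space with $K>0$, $N\in(1,\infty)$ and $\m(\X)=1$. Let $\Omega\subset\X$ be open with $\m(\Omega)=v\in(0,1)$, let $f\in L^2(\Omega,\m)$, and let $\E$ satisfy Assumption~\ref{ass:E}. If $u\in\W_0(\Omega)$ is a weak solution of $-\mathcal L_\E u=f$ and $w$ is as in Definition~\ref{def:model}, then:
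\begin{enumerate}
\item $u^\star(x)\le w(x)$ for every $x\in[0,r_v]$;
\item $\displaystyle\int_\Omega|\nabla u|^q\dm\le\int_0^{r_v}|w'|^q\dmKN$ for every $0<q\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:slope} and Lemma~\ref{lem:mvi}, for $0<a<b<D$,
\begin{equation}\label{eq:integrated}
u^\star(a)-u^\star(b)\le\int_a^b\omega\de y,\qquad G(b)-G(a)\le\int_a^b\omega^q\dmKN .
\end{equation}

\textbf{Proof of 1.} For $b>r_v$ we have $u^\star(b)=0$. Letting $b\downarrow r_v$ and recalling \eqref{eq:w}, we get $u^\star(a)\le w(a)$ for $a\in(0,r_v]$. Letting $a\downarrow0$ gives the inequality at $0$.

\textbf{Proof of 2.} For $b>r_v$ we have $G(b)=\int_\Omega|\nabla u|^q\dm$, by (S2). Moreover $G(a)\to0$ as $a\downarrow0$, since by \eqref{eq:quantile} the domain of integration has measure at most $H(a)$. Let $a\downarrow0$ and $b\downarrow r_v$, and recall that $\omega=|w'|$ on $(0,r_v)$.
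\end{proof}

\section{Rigidity and Stability}

This section is not needed for Theorem~\ref{thm:main}. Let $N\ge2$ and, after scaling, $K=N-1$. A \emph{spherical suspension} is a warped product $[0,\pi]\times_{\sin}^{N-1}\mathsf Y$ over an $\RCD(N-2,N-1)$ space $\mathsf Y$. We quote two results.

\begin{itemize}
\item \emph{The B\'erard-Besson-Gallot inequality} \cite{BBG85}, proved in the present setting in \cite[Theorem 4.2]{CMS23}: if $\m(E)=H(x)$, then $\Per(E)\ge\kappa\,h(x)$, where
\[
\kappa\doteq\Bigg(\frac{\int_0^{\pi/2}\cos^{N-1}t\de t}{\int_0^{\diam(\X)/2}\cos^{N-1}t\de t}\Bigg)^{1/N}\ge1 .
\]
On smooth manifolds, it was applied to Poisson problems in \cite{CLM18}.
\item \emph{The maximal diameter theorem} \cite{Ket15}: if $\diam(\X)=\pi$, then $\X$ is a spherical suspension. By compactness of the class of normalized $\RCD(N-1,N)$ spaces, for each $\varepsilon>0$ there is then $\eta(\varepsilon,N)>0$ such that $\X$ is within measured Gromov-Hausdorff distance $\varepsilon$ of a spherical suspension whenever $\diam(\X)>\pi-\eta$; see \cite[Section 6.4]{CM17}.
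\end{itemize}

\begin{theorem}[Rigidity and stability]\label{thm:rig}
In the setting of Theorem~\ref{thm:main}, let $N\ge2$, $K=N-1$ and $f\not\equiv0$. Then $u^\star\le\kappa^{-2}w$ on $[0,r_v]$. Moreover:
\begin{enumerate}
\item if $u^\star(\bar x)=w(\bar x)<\infty$ for some $\bar x\in[0,r_v)$, then $u^\star=w$ on $[\bar x,r_v]$ and $\X$ is a spherical suspension;
\item for each $\varepsilon>0$ there is $\theta=\theta(\varepsilon,N)>0$ such that, if $\|w-u^\star\|_{L^2(\mKN)}\le\theta\,\|w\|_{L^2(\mKN)}$, then $\X$ is within measured Gromov-Hausdorff distance $\varepsilon$ of a spherical suspension.
\end{enumerate}
\end{theorem}

\begin{proof}
Inequality \eqref{eq:P} improves to $\liminf P\ge\kappa h(x)$. Step 2 of that proof then gives $\limsup Q\le\kappa^{-1}\omega(x)$ and $\lip u^\star(x)\le\kappa^{-2}\omega(x)$. Hence $u^\star\le\kappa^{-2}w$, as before.

\textbf{Proof of 1.} Since $0<w(\bar x)<\infty$, we get $\kappa=1$, that is, $\diam(\X)=\pi$. By \eqref{eq:integrated} the non-negative function $w-u^\star$ is non-increasing, so it vanishes on $[\bar x,r_v]$.

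\textbf{Proof of 2.} Since $w-u^\star\ge(1-\kappa^{-2})w\ge0$, we get $1-\kappa^{-2}\le\theta$. For small $\theta$ this forces $\diam(\X)>\pi-\eta(\varepsilon,N)$.
\end{proof}

\begin{remark}
The stability theorem of \cite{MV21} concerns the Laplacian on a ball $\Omega$, with $c_l\le\|f\|_{L^2}\le\|f\|_{\W(\Omega)}\le c_u$, and assumes that $\|w-u^\star\|_{L^2}$ is small. These hypotheses bound $\|w\|_{L^2}$ from below in terms of $N,v,c_l,c_u$, so that part 2 applies. Indeed, $f^\star$ is non-increasing, so $F\ge H\|f\|_{L^1}/v$ on $[0,r_v]$, and \eqref{eq:w} gives $\|w\|_{L^2}\ge c(N,v)\|f\|_{L^1}$. The Sobolev inequality on balls \cite[Section 9]{HK00} gives $\|f\|_{L^p}\le C(N,v)\,c_u$ for some $p=p(N)>2$, and interpolation then bounds $\|f\|_{L^1}$ from below.

The rigidity theorem of \cite{MV21} also asserts that $u$ is radial under further hypotheses. That assertion rests on the equality case in \cite{MS20}, and we do not reprove it.
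\end{remark}

\end{document}
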